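# A short proof that the monodromy space of q-Painlevé VI is a smooth affine Segre surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramis and Sauloy proved that the space of monodromy data of $q$-Painlevé VI is a geometric quotient, that it is smooth, affine and rational, and that it is isomorphic to the affine Segre surface of Joshi and Roffelsen. We give a short, self-contained proof under the same hypotheses, using linear algebra and the basic facts on zeros of theta functions. The argument also proves two statements that Ramis and Sauloy left as conjectures.

## 1. The theorem

Varieties are complex and reduced, and "open" means Zariski open. Fix $0<|q|<1$ and write $u\equiv v$ if $u/v\in q^{\mathbb Z}$. Put
$$\theta(x)=\prod_{j\ge0}(1-q^jx)(1-q^{j+1}/x).$$
Let $V_{n,\lambda}$ be the space of holomorphic functions on $\mathbb C^*$ satisfying $f(qx)=\lambda(-x)^{-n}f(x)$.

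Fix $\rho_1,\rho_2,\sigma_1,\sigma_2,x_1,\dots,x_4\in\mathbb C^*$ satisfying the Fuchs, non-resonance and non-splitting conditions:

- **(FR)** $x_1x_2x_3x_4=\rho_1\rho_2/(\sigma_1\sigma_2)$.
- **(NR)** $\rho_1\not\equiv\rho_2$, $\sigma_1\not\equiv\sigma_2$, and $x_k\not\equiv x_l$ for $k\ne l$.
- **(NS)** $\rho_i/\sigma_j\not\equiv x_kx_l$ for all $i,j$ and all $k\ne l$.

These are the hypotheses of [JR] and [RS]. In [RS], condition (NS) is printed for the pair $x_1,x_2$ but is used for every pair (§3.1.1 there).

Put $V_{ij}=V_{2,\rho_i/\sigma_j}$, and let $V$ be the space of matrices
$$M=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\begin{pmatrix}V_{11}&V_{12}\\V_{21}&V_{22}\end{pmatrix}.$$
By (FR), $\det M$ lies in $W=V_{4,x_1x_2x_3x_4}$. So does $\delta(x)=\prod_k\theta(x/x_k)$. Let
$$F=\{M\in V:\ \det M\neq0 \text{ in } W,\ \ \det M(x_k)=0\text{ for }k=1,\dots,4\}.$$
Left and right multiplication by invertible constant diagonal matrices acts on $F$ through the torus $H=(\mathbb C^*)^3$:
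$$(\alpha,\beta,\gamma):\ (a,b,c,d)\longmapsto(\alpha a,\ \beta b,\ \gamma c/\beta,\ \gamma d/\alpha).$$
The *space of monodromy data* [ORS] is the set of orbits $\mathcal F=F/H$.

### A tensor model

Regard an element $X$ of $V_{11}\otimes V_{22}$ or $V_{12}\otimes V_{21}$ as a function $X(x,y)$, and put $(\mu X)(x)=X(x,x)$. Define
$$Z=\{(X,Y)\in (V_{11}\otimes V_{22})\times(V_{12}\otimes V_{21}):\ \mu X-\mu Y=\delta,\ \ \operatorname{rk}X\le1,\ \ \operatorname{rk}Y\le1\}.$$
Each $V_{ij}$ has dimension 2, so each rank condition is one quadratic equation.

### The Joshi–Roffelsen models

For $M\in F$, the matrix $M(x_k)$ has rank one (Lemma 1). Let $\tau_k=[\xi_k:\zeta_k]=\xi_k/\zeta_k\in\mathbb P^1$ be its row space. This defines a morphism $\tau:F\to(\mathbb P^1)^4$.

For $\{k,l,m,n\}=\{1,2,3,4\}$ with $k<l$ and $m<n$, and for $r\in\mathbb C^*$, put
$$e_{kl}=\xi_k\xi_l\zeta_m\zeta_n,\qquad \omega_\lambda(x,y)=y\,\theta(x/y)\,\theta(xy/\lambda),$$
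$$T_{kl}(r)=\operatorname{sgn}(klmn)\ \omega_{r/\sigma_2}(x_k,x_l)\ \omega_{r/\sigma_1}(x_m,x_n).$$
Let $T_r$ be the linear form $\sum_{k<l}T_{kl}(r)\,\eta_{kl}$ on $\mathbb C^6$. By (NR) and (NS), **all six coefficients of $T_{\rho_1}$ are nonzero**.

Fix any $\rho_0\not\equiv\rho_1,\rho_2$. By (NR), a square root of $\rho_1\rho_2$ will do. Define
$$P=\{\tau\in(\mathbb P^1)^4:\ T_{\rho_1}(e)=0,\ T_{\rho_0}(e)\ne0\},$$
$$\mathcal Y=\{\eta\in\mathbb C^6:\ T_{\rho_1}(\eta)=0,\ \ T_{\rho_0}(\eta)=1,\ \ \eta_{12}\eta_{34}=\eta_{13}\eta_{24}=\eta_{14}\eta_{23}\}.$$
The formula $\eta=e/T_{\rho_0}(e)$ defines a morphism $P\to\mathcal Y$. It is invariant under the action of $\mathbb C^*$ that scales all the $\tau_k$ by a common factor. Let $\mathcal S^*$ be the image of $P$ in the non-separated quotient $\big((\mathbb P^1)^4\setminus\{0,\infty\}^4\big)/\mathbb C^*$.

These are the surfaces $\mathcal S^*$ and $\mathcal Y$ of [RS, §5], taken there from [JR]. In the notation of [JR],
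$$\rho_{1,2}=t_0\kappa_0^{\pm1},\qquad \sigma_{1,2}=\kappa_\infty^{\pm1},\qquad (x_k)=(\kappa_tt_0,\ t_0/\kappa_t,\ \kappa_1,\ 1/\kappa_1),\qquad \rho_0=t_0 .$$
The coefficients in [JR] are $-\kappa_0\kappa_t\kappa_1\kappa_\infty T_{kl}(\rho_1)$, and its affine coordinates are nonzero constant multiples of our $\eta_{kl}$.

**Theorem.** *Assume* (FR), (NR) *and* (NS).

**(a)** *The geometric quotient $\mathcal F=F/H$ exists and is the affine variety $Z$.*

**(b)** *$\mathcal F$ is a smooth, irreducible, rational surface.*

**(c)** *The maps $\tau$ and $\eta$ induce isomorphisms $\mathcal F\cong\mathcal S^*\cong\mathcal Y$. The linear equations of $\mathcal Y$ define a copy of $\mathbb C^4$. Thus $\mathcal F$ embeds in $\mathbb C^4$ as the affine Segre surface $\mathcal Y$, which is therefore smooth, and $\mathcal S^*$ is separated.*

**(d)** *The sixteen loci on which a given row or column of $M$ vanishes at a given $x_k$ are distinct straight lines of $\mathcal Y$. There are no other lines on $\mathcal Y$.*

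### Previous results and what is new

Ohyama, Ramis and Sauloy [ORS] introduced the set $\mathcal F$ and the sixteen curves. Joshi and Roffelsen [JR, Theorems 2.15, 2.17, 2.20] proved that the maps in (c) are bijections and gave $\mathcal F$ the structure of a complex manifold.

The main result of Ramis and Sauloy [RS] consists of (a)–(c), without the description by $Z$, together with the fact that the sixteen curves are lines. Roffelsen [R] showed that the projective closure of $\mathcal Y$ is smooth and described its sixteen lines. That paper and [JMR] start from the bijection of [JR].

The proof in [RS], the only one I know, has five steps:

1. Construct $\mathcal F$ by gluing invariant-theoretic quotients.
2. Compute a discriminant by three-term theta identities.
3. Prove that a non-separated surface is smooth, chart by chart or by Luna's slice theorem.
4. Import the two bijectivity theorems of [JR].
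5. Apply Zariski's main theorem and the theory of quartic del Pezzo surfaces.

The new contribution here is a proof that needs none of these inputs. The quotient is given by a formula (§3). A single Bézout lemma gives smoothness, rationality and the existence of the sixteen curves (§4). The maps in (c) are inverted directly, which also reproves the bijections of [JR] (§5). In §7 we deduce both conjectures of [RS, §7.2, item 2].

Several ideas are borrowed. Using the products $ad$ and $bc$ comes from [ORS, §4] and [RS, §6]. The Tyurin parameters $\tau_k$, the coordinates $\eta_{kl}$ and the idea of varying $r$ in $T_r$ are taken from [JR]. Lemma 3 is the theta-function version of Sylvester's resultant argument. Lemma 4 is an elementary case of the standard description of Hecke modifications of vector bundles.

## 2. Preliminaries

The function $\theta$ has simple zeros exactly on $q^{\mathbb Z}$, and $\theta(qx)=\theta(1/x)=-\theta(x)/x$. We use two classical facts, the theorems of Riemann–Roch and Abel for $\mathbb C^*/q^{\mathbb Z}$.

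- **(T1)** $\dim V_{n,\lambda}=n$ for $n\ge1$. Moreover $V_{0,1}=\mathbb C$, and $V_{0,\lambda}=0$ if $\lambda\not\equiv1$.
- **(T2)** For $n\geq1$, the elements of $V_{n,\lambda}$ are the functions $C\,\theta(x/u_1)\cdots\theta(x/u_n)$ with $C\in\mathbb C$ and $u_1\cdots u_n=\lambda$.

By (T2), the subspaces $W_u=\{f\in W:f(u)=0\}$ are hyperplanes, and $W_u\ne W_{u'}$ if $u\not\equiv u'$.

Our hypotheses are preserved by exchanging the rows of $M$, by exchanging its columns, and by transposing it. Transposition replaces $(\rho_i,\sigma_j)$ by $(1/\sigma_i,1/\rho_j)$.

**Lemma 1.** *A nonzero element of $V_{ij}$ vanishes at no more than one $x_k$. If $M\in F$, then $\det M=t\delta$ for some $t=t(M)\in\mathbb C^*$, no entry of $M$ is the zero function, and $M(x)\neq0$ for every $x$.*

*Proof.* The first claim follows from (T2) and (NS). For $M\in F$ we have $\det M/\delta\in V_{0,1}=\mathbb C$. If an entry were zero, a product of two nonzero entries would vanish at all four $x_k$, contrary to the first claim. A zero of $M$ would be a multiple zero of $\delta$, contrary to (NR). ∎

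A surjective morphism $f:A\to A'$ is a *geometric quotient* for a group action on $A$ if its fibres are the orbits, $A'$ has the quotient topology, and the regular functions on each open $U\subset A'$ are the invariant regular functions on $f^{-1}(U)$. These conditions determine the variety $A'$ up to a unique isomorphism compatible with $f$.

**Lemma 2.** *If the fibres of $f$ are the orbits and $f$ has a regular section near every point of $A'$, then $f$ is a geometric quotient.*

*Proof.* Work on the domain of a section $s$. There a subset $U$ equals $s^{-1}(f^{-1}U)$, so it is open if $f^{-1}U$ is open. An invariant regular function $\varphi$ is the pullback of the regular function $\varphi\circ s$. ∎

## 3. The quotient: proof of (a)

Define the $H$-invariant morphism
$$\pi:F\to Z,\qquad \pi(M)=\frac1{t(M)}\,(a\otimes d,\ b\otimes c).$$
Every point of $Z$ has the form $(a\otimes d,b\otimes c)$ with $ad-bc=\delta$, so $\pi$ is onto. The function $abcd$ is nonzero by Lemma 1. Hence $Z$ is covered by the open sets
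$$Z_z=\{X(z,z)\,Y(z,z)\ne0\},\qquad z\in\mathbb C^*.$$

Consider the $H$-equivariant morphism
$$\pi^{-1}(Z_z)\to H\times Z_z,\qquad M\mapsto\big((a(z),b(z),t(M)),\ \pi(M)\big).\tag{1}$$
A tensor of rank one satisfies $X(x,z)X(z,y)=X(z,z)X(x,y)$. Therefore (1) is an isomorphism, whose inverse sends $((\alpha,\beta,\gamma),(X,Y))$ to
$$a=\alpha\,\frac{X(\cdot,z)}{X(z,z)},\qquad b=\beta\,\frac{Y(\cdot,z)}{Y(z,z)},\qquad c=\frac\gamma\beta\,Y(z,\cdot),\qquad d=\frac\gamma\alpha\,X(z,\cdot).$$
So $\pi$ is a locally trivial principal $H$-bundle, and it is a geometric quotient by Lemma 2. ∎

## 4. Smoothness and rationality: proof of (b)

**Lemma 3 (Bézout).** *For nonzero $a\in V_{11}$ and $b\in V_{12}$, consider the linear map*
$$B_{a,b}:V_{21}\oplus V_{22}\to W,\qquad(c,d)\mapsto ad-bc .$$

1. *If $a$ and $b$ have no common zero, then $B_{a,b}$ is bijective.*
2. *If $a(u)=b(u)=0$, then $B_{a,b}$ has a one-dimensional kernel, and its image is $W_u$.*

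*Proof.* The source and target both have dimension 4.

In case 1, suppose $ad=bc$. Then $c/a=d/b$ has no pole, so it lies in $V_{0,\rho_2/\rho_1}=0$. Thus $B_{a,b}$ is injective.

In case 2, write $(a,b)=\theta(x/u)\,(a_0,b_0)$. Modulo $q^{\mathbb Z}$, the only zero of $a_0$ is $\rho_1/(u\sigma_1)$ and the only zero of $b_0$ is $\rho_1/(u\sigma_2)$. These differ by (NR). By the argument of case 1, the kernel is
$$\{(a_0h,\,b_0h):h\in V_{1,u\rho_2/\rho_1}\},$$
which has dimension 1. The image has dimension 3 and lies in $W_u$, so it equals $W_u$. ∎

Pairs without a common zero exist by (T2). So the map $(X,Y)\mapsto\mu X-\mu Y$ is onto $W$, and $Z$ is a nonempty intersection of two quadrics in an affine space of dimension $8-4=4$.

**Smoothness.** The differential of $\det:V\to W$ at $M\in F$ is
$$(\dot a,\dot b,\dot c,\dot d)\longmapsto(a\dot d-b\dot c)+(\dot a d-\dot b c).$$
Apply Lemma 3 to each row of $M$. If some row vanishes nowhere, the differential is onto. Otherwise the rows vanish at points $u$ and $u'$, and $u\not\equiv u'$ because $M$ vanishes nowhere. The image is then $W_u+W_{u'}=W$.

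Hence $F=\det^{-1}(\mathbb C^*\delta)$ is smooth of pure dimension $8-3=5$. By (1), $Z$ is smooth of pure dimension 2.

**Rationality.** The first row defines a morphism
$$p:Z\to\mathbb P(V_{11})\times\mathbb P(V_{12})=\mathbb P^1\times\mathbb P^1,\qquad\pi(M)\mapsto([a],[b]).$$
Let $\Omega$ be the nonempty open set where $B_{a,b}$ is invertible. Over $\Omega$ the map $p$ is an isomorphism, with inverse given by $(c,d)=B_{a,b}^{-1}(\delta)$.

Outside $p^{-1}(\Omega)$ the first row has a zero. This is a zero of $\delta$, so we may take it to be some $x_k$. Vanishing at $x_k$ determines $a$ and $b$ up to scalars. Using $H$, we may therefore fix $a$ and $b$ and take $t=1$.

By Lemma 3(2), the solutions $(c,d)$ of $ad-bc=\delta$ form an affine line. The injective linear map $(c,d)\mapsto(a\otimes d,b\otimes c)$ carries it to a straight line. Thus
$$\text{the locus where the first row vanishes at }x_k\text{ is a straight line in }Z.\tag{2}$$

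So $Z\setminus p^{-1}(\Omega)$ is a union of four lines. Since $Z$ has pure dimension 2, the open set $p^{-1}(\Omega)\cong\Omega$ is dense. Hence $Z$ is irreducible and rational. ∎

## 5. The Joshi–Roffelsen coordinates: proof of (c)

For $\tau\in(\mathbb P^1)^4$, regard each $\tau_k$ as a line in $\mathbb C^2$, and put
$$N_r(\tau)=\{(f,g)\in V_{2,r/\sigma_1}\oplus V_{2,r/\sigma_2}:\ (f(x_k),g(x_k))\in\tau_k\text{ for all }k\}.$$
This is the solution space of the $4\times4$ linear system
$$\xi_k\,g(x_k)-\zeta_k\,f(x_k)=0,\qquad k=1,\dots,4.\tag{3}$$

The function $\omega_\lambda(x,y)$ is nonzero, is antisymmetric, and lies in $V_{2,\lambda}$ in each variable. It therefore equals $f_1(x)f_2(y)-f_2(x)f_1(y)$ for some basis $f_1,f_2$ of $V_{2,\lambda}$. In such bases, Laplace expansion along the two columns belonging to $g$ shows that the determinant of (3) is $T_r(e)$. Hence
$$P=\{\tau:\ N_{\rho_1}(\tau)\ne0,\ N_{\rho_0}(\tau)=0\}.$$

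As a function of $z$, the coefficient $T_{kl}(1/z)$ is a constant times $\theta(\sigma_2x_kx_lz)\,\theta(\sigma_1x_mx_nz)$. By (FR), the function $z\mapsto T_{1/z}(e)$ therefore lies in $V_{2,1/(\rho_1\rho_2)}$. By (T2), if it vanishes at $1/\rho_1$, it also vanishes at $1/\rho_2$. So
$$N_{\rho_2}(\tau)\ne0\quad\text{for every }\tau\in P.\tag{4}$$

**Lemma 4.** *The morphism $\tau$ maps $F$ onto $P$ and has regular local sections. Its fibres are the orbits of left multiplication by diagonal matrices.*

*Proof.* Let $M\in F$ and $(f,g)\in N_r(\tau(M))$. At each $x_k$, the vector $(f,g)$ and both rows of $M$ lie on the line $\tau_k$. Hence
$$(f,g)\,M^{-1}=\frac{(fd-gc,\ ga-fb)}{t\,\delta}$$
has no poles, and so lies in $V_{0,r/\rho_1}\oplus V_{0,r/\rho_2}$. By (T1),
$$N_{\rho_0}(\tau(M))=0,\qquad N_{\rho_i}(\tau(M))=\mathbb C\cdot(\text{row }i\text{ of }M)\quad(i=1,2).\tag{5}$$
Thus $\tau(M)\in P$, and $\tau(M)$ determines each row of $M$ up to a scalar.

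Conversely, let $\tau\in P$. Using (4), choose nonzero $v_i\in N_{\rho_i}(\tau)$ for $i=1,2$, and let $M$ have rows $v_1,v_2$. Then $\det M$ vanishes at every $x_k$.

Suppose that $\det M$ is the zero function. Then $v_2=hv_1$ for a nonzero meromorphic function $h$ with $h(qx)=(\rho_2/\rho_1)h(x)$. Since $V_{0,\rho_2/\rho_1}=0$, the function $h$ has a pole $u$. Put
$$v=\frac{\theta(x/u')}{\theta(x/u)}\,v_1=\frac{\theta(x/u')}{h\,\theta(x/u)}\,v_2,\qquad u'=u\rho_0/\rho_1 .$$
Away from $uq^{\mathbb Z}$, the row $v$ is a holomorphic multiple of $v_1$. Near each point of $uq^{\mathbb Z}$, it is a holomorphic multiple of $v_2$. So $v$ is holomorphic and $v(x_k)\in\tau_k$ for all $k$. By the choice of $u'$, it is a nonzero element of $N_{\rho_0}(\tau)$, a contradiction. Hence $M\in F$ and $\tau(M)=\tau$.

Now (5) shows that the system (3) has rank exactly 3 on all of $P$, for $r=\rho_1$ and for $r=\rho_2$. Near any point of $P$ we can therefore take $v_i$ to be a nonvanishing column of the adjugate matrix of that system. This gives a regular local section. ∎

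**Lemma 5.** *The morphism $\eta:P\to\mathcal Y$ is onto and has regular local sections. Its fibres are the $\mathbb C^*$-orbits.*

*Proof.* A point of $\mathcal Y$ is nonzero. Since no coefficient of $T_{\rho_1}$ vanishes, it has at least two nonzero coordinates. If their index pairs are complementary, the quadratic equations force all six coordinates to be nonzero. So two nonzero coordinates always share an index. After relabelling, it suffices to work over the open set $\eta_{12}\eta_{13}\ne0$.

On this set put
$$s(\eta)=\big([\eta_{12}\eta_{13}:\eta_{23}],\ [\eta_{12}:1],\ [\eta_{13}:1],\ [\eta_{14}:1]\big).$$
The quadratic equations give $e(s(\eta))=\eta_{12}\eta_{13}\cdot\eta$. So $s$ takes values in $P$ and is a section.

If $\tau\in P$ lies over such a point $\eta$, then $\xi_1\xi_2\xi_3\zeta_2\zeta_3\zeta_4\neq0$. In particular $\tau_2\in\mathbb C^*$, and
$$\tau_1/\tau_2=[\eta_{13}:\eta_{23}],\qquad\tau_3/\tau_2=\eta_{13}/\eta_{12},\qquad\tau_4/\tau_2=\eta_{14}/\eta_{12}.$$
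Hence $\eta$ determines the orbit of $\tau$. ∎

Right multiplication by $\operatorname{diag}(\alpha,\beta)$ scales every $\tau_k$ by $\alpha/\beta$. By Lemmas 2, 4 and 5, $\mathcal Y$ is therefore the geometric quotient both of $F$ by $H$ and of $P$ by $\mathbb C^*$.

The map $P\to\mathcal S^*$ is also a geometric quotient by Lemma 2: a local section is obtained by normalising some $\tau_k\in\mathbb C^*$ to be 1. Uniqueness of geometric quotients gives $\mathcal F\cong\mathcal S^*\cong\mathcal Y$.

Finally, the form $T_{\rho_1}$ is nonzero and vanishes at a point where $T_{\rho_0}=1$. So the two forms are independent, and the linear equations of $\mathcal Y$ define a copy of $\mathbb C^4$. ∎

## 6. The lines: proof of (d)

By (2) and symmetry, each of the sixteen loci is a closed irreducible curve in $\mathcal F$. We call them row curves and column curves.

**They are lines.** It suffices to show that each curve lies in a two-dimensional vector subspace of $\mathbb C^6$, since it also lies in the hyperplane $T_{\rho_0}=1$.

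On a column curve some $\xi_k$ or $\zeta_k$ vanishes. So three coordinates of $\eta$ vanish, and the other three satisfy the nontrivial equation $T_{\rho_1}=0$.

On a row curve at $x_k$ we may fix the row in question, as in §4. By Lemma 1, the $\tau_l$ with $l\ne k$ are then constants in $\mathbb C^*$. So $e$ is a linear function of $(\xi_k,\zeta_k)\in\mathbb C^2$.

**They are distinct.** In the last normalisation $\tau_k$ is not constant, because $\tau$ determines the point of $\mathcal F$. So on a row curve no $\tau_l$ is identically $0$ or $\infty$, and it is not a column curve.

The ratio $\tau_l/\tau_m$ is constant on this row curve exactly when $k\notin\{l,m\}$, so the curve determines $k$. The two row curves at the same $x_k$ are disjoint, since $M(x_k)\ne0$. Thus the eight row curves are distinct. By transposition, so are the eight column curves.

**There are no others.** Let $L\subset\mathcal Y$ be a line that is not a column curve. The zero set of each $\eta_{kl}$ is a union of column curves, so no $\eta_{kl}$ vanishes identically on $L$.

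On the vector plane spanned by $L$ we have $\eta_{12}\eta_{34}=\eta_{13}\eta_{24}=\eta_{14}\eta_{23}$. By unique factorisation, each complementary pair of coordinates consists of multiples of the same two linear forms $\ell,\ell'$. These forms are independent, because the coordinates span the dual of the plane.

One of the two resulting triples of coordinates has a common index, say 1. After exchanging $\ell$ and $\ell'$ if necessary and rescaling $\ell'$, we have
$$\eta_{1l}=y_l\,\ell,\qquad\eta_{lm}=y_ly_m\,\ell'\qquad(l,m>1)$$
for some $y_2,y_3,y_4\in\mathbb C^*$. The point $[y_2:y_3:y_4]\in\mathbb P^2$ determines $L$. The equation $T_{\rho_1}=0$ becomes
$$\sum_{l>1}T_{1l}(\rho_1)\,y_l=0,\qquad\sum_{1<l<m}T_{lm}(\rho_1)\,y_ly_m=0.$$
All the coefficients are nonzero, so these equations define a line and a smooth conic, which meet in at most two points. There are four choices of common index, hence at most eight such lines $L$. They are the eight row curves. ∎

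## 7. Two conjectures of Ramis and Sauloy

Let $\mathcal G\subset\mathbb P(W\times W)$ be the locally closed subvariety consisting of the points $[ad:bc]$ with $M\in F$ ([ORS, §4], [RS, §6]). Consider the condition

- **(SC)** $\rho_1/\sigma_1\not\equiv\rho_2/\sigma_2$ and $\rho_1/\sigma_2\not\equiv\rho_2/\sigma_1$.

Under (SC), Ramis and Sauloy show that $\mathcal F\to\mathcal G$ is bijective. They conjecture both statements below [RS, §7.2, item 2], and they identify the smoothness of $\mathcal G$ with [ORS, Conjecture 7.10]. Closely related assertions appear in [JR, Remark 5.6].

**Corollary.** *Assume* (FR), (NR) *and* (NS).

1. *If* (SC) *holds, then $\mathcal F\to\mathcal G$ is an isomorphism. In particular, $\mathcal G$ is smooth.*
2. *The map $\Pi=(\tau_k/\tau_l)_{k<l}$ is an isomorphism of $\mathcal F$ onto a locally closed subvariety of $(\mathbb P^1)^6$. The same holds with column spaces in place of row spaces.*

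*Proof.* 1. Choose a basis $a_1,a_2$ of $V_{11}$ without a common zero. If $a_1d_1+a_2d_2=0$ with $d_1,d_2\in V_{22}$, then $d_1/a_2=-d_2/a_1$ has no pole. It therefore lies in $V_{0,\rho_2\sigma_1/(\rho_1\sigma_2)}$, which is zero by (SC). So $\mu:V_{11}\otimes V_{22}\to W$ is an isomorphism. Likewise, $\mu:V_{12}\otimes V_{21}\to W$ is an isomorphism.

The normalisation $ad-bc=\delta$ places $\mathcal G$ in an affine chart. In this chart it is the image of $Z$ under the linear isomorphism $\mu\times\mu$.

2. By Lemma 1, at most one $\tau_k$ is $0$ and at most one is $\infty$. So $\Pi$ is a morphism, and its image is covered by the open sets $O_{kl}\subset(\mathbb P^1)^6$ on which the coordinate of index $kl$ lies in $\mathbb C^*$.

On $\Pi^{-1}(O_{kl})$ we have $\tau_k,\tau_l\in\mathbb C^*$. By (c), the normalisation $\tau_l=1$ identifies this set with a locally closed subvariety of $(\mathbb P^1)^3$. Its three coordinates are, up to inversion, three components of $\Pi$. So over $O_{kl}$ the map $\Pi$ is the graph embedding of its other three components. The statement for column spaces follows by transposition. ∎
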